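\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\newcommand{\Jac}{\mathscr J}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\Large\bf Two-sided eigenvalue and Nevanlinna matrix estimates\\[1mm] without regularity conditions}
\\[5mm]
{\small\textbf{Abstract.}
We determine the modulus of the $n$-th eigenvalue of an arbitrary two-dimensional canonical system or Jacobi matrix, up to a universal factor and a shift of $n$ by two. The formula involves only determinants of integrals of the Hamiltonian, and holds in both the limit circle and the limit point case. In the limit circle case we also show that the logarithm of the norm of the Nevanlinna matrix is comparable to the number of intervals in a fixed dyadic family on which this determinant is large. This replaces Reiffenstein's lower bounds for the order by an equality, and gives a simple Schatten class criterion. Finally, we find the optimal upper bound for the order in terms of convergence exponents of lengths and angle increments, and answer a question of Reiffenstein in the negative.}
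\end{flushleft}

\section{Introduction}

This paper concerns canonical systems
\begin{equation}\label{cs}
y'(t)=zJH(t)y(t),\qquad t\in(0,L),\qquad J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
where $0<L\le\infty$ and $H$ is a measurable real $2\times2$ matrix function with $H\ge0$ and $\tr H=1$. They include the Jacobi matrices $\Jac$ with diagonal $(a_n)_{n\ge0}$ and positive off-diagonal $(b_n)_{n\ge0}$, which correspond to the piecewise constant \emph{Hamburger Hamiltonians} of Section~\ref{S22}. The limit circle case is the case $L<\infty$. The spectrum is then discrete, and its convergence exponent is the order $\rho$ of the monodromy matrix $W$. For a Jacobi matrix, $W$ is the Nevanlinna matrix up to constant factors.

All our estimates are expressed through
\[
\Omega(s,t):=\int_s^tH(x)\dd x,\qquad D(s,t):=\det\Omega(s,t).
\]
Reiffenstein \cite[Corollary~3.2]{Rei} proved for every limit circle Hamburger Hamiltonian with nodes $x_j$ that
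\begin{equation}\label{old}
\rho\ge\mathcal E\big((b_j^{(s)})_j\big),\qquad b_j^{(s)}:=D(x_j,x_{j+s})^{-1/2},\quad s\ge2,
\end{equation}
where $\mathcal E$ is the convergence exponent. For $s=2$ this reads $\rho\ge\mathcal E((b_n)_n)$. He also obtained several upper bounds that need no regularity of the data. In general these do not meet \eqref{old}. For earlier bounds see \cite{BS,Rom,PRW,PW}, and for a survey see \cite{ReiW}.

The strongest general results known to us are due to Langer, Reiffenstein and Woracek \cite{LRW}. They determine a Stieltjes transform of the eigenvalue counting function up to universal factors, by an integral of a kernel built from $H$ and inverse functions of $D$. From this they derive Schatten class criteria. In the limit circle case they also give a partition algorithm which finds the growth of $W$ up to a factor $\log r$, and hence finds $\rho$, and they show that this factor cannot be removed from their estimate. Estimates of this kind do not locate individual eigenvalues. For instance, they do not distinguish the sequence $2^n$ from $4^n$. Discreteness of the spectrum and Schatten classes of index $p>1$ were characterised in \cite{RomW}, the bottom of the essential spectrum was estimated in \cite{RS}, and Schatten classes for strings were treated in \cite{Kac86}.

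We prove three results.
\begin{itemize}
\item[$\rhd$] Theorem~\ref{main} is the main one. If $\lambda_1\le\lambda_2\le\dots$ are the moduli of the eigenvalues, then $\frac14\lambda_n\le\Lambda_n\le20\lambda_{n+2}$, where
\[
\Lambda_n^2=\inf_{t_0<\dots<t_{n+1}}\ \max_{1\le i\le n}\ \frac{D(t_{i-1},t_{i+1})}{D(t_{i-1},t_i)\,D(t_i,t_{i+1})}.
\]
Neither the limit circle case nor discreteness of the spectrum is assumed. Theorem~\ref{jac} states the result in terms of $a_n,b_n$.
\item[$\rhd$] Theorem~\ref{dy} estimates $\log\|W\|$ from both sides by counting dyadic intervals, with no logarithmic factor. It follows that \eqref{old} becomes an equality when the intervals $[x_j,x_{j+s}]$ are replaced by a family that depends only on $L$.
\item[$\rhd$] Theorem~\ref{sharp} gives the largest possible order for prescribed decay exponents of the lengths, their tails and the angle increments. It shows that the answer to \cite[Open Question~4.12]{Rei} is negative in general, and positive under the hypotheses of \cite[Corollary~4.10]{Rei}.
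\end{itemize}
The proofs do not use the estimates of \cite{LRW} or \cite{Rei}, but the central role of $D$ is taken from these papers. We have not optimised the numerical constants.

\section{Preliminaries}

We write $f\lesssim g$ if $f\le Cg$ with a constant $C$, and $f\asymp g$ if also $g\lesssim f$. For a family of numbers $c_\iota\in(0,\infty]$ we set $\mathcal E((c_\iota)):=\inf\{p>0:\sum c_\iota^{-p}<\infty\}$. For an interval $I=[s,t]$ we write $\Omega(I)$, $D(I)$ and $|I|=t-s$. Note that $D$ is monotone under inclusion and that $D(I)\le|I|^2/4$. We always assume that $D$ does not vanish identically.

\subsection{The operator and the monodromy matrix}\label{S21}

We recall some standard facts, for which see \cite{Rem}. Let $L^2(H)$ be the space with norm $\|f\|^2=\int_0^Lf^*Hf$. Consider the pairs $(y,f)$ in this space with $y'=JHf$, such that $y(0)$, and also $y(L)$ if $L<\infty$, is a multiple of a prescribed nonzero real vector. They form a self-adjoint relation. Its operator part $A$ is called a \emph{realisation}, and $\|Ay\|\le\|f\|$ for each such pair. With the spectral projections $E_A$ we put
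\[
\lambda_n:=\inf\big\{r>0:\dim\ran E_A((-r,r))\ge n\big\}\in[0,\infty].
\]
For discrete spectrum these are the moduli of the eigenvalues in nondecreasing order. In general, $\lim\lambda_n$ is the distance from $0$ to the essential spectrum.

The operator $A$ is unitarily equivalent to multiplication by the variable in $L^2(\mu)$, where $\mu$ is the measure of its Weyl coefficient. If $L=\infty$, the Weyl coefficients of the problems truncated to $(0,\ell)$ converge locally uniformly to that of $A$ as $\ell\to\infty$. Hence their measures converge vaguely to $\mu$.

Put $\xi_\theta:=(\cos\theta,\sin\theta)^\top$. For real $z$, the \emph{Pr\"ufer angle} of a nonzero real solution $y=|y|\xi_\theta$ satisfies $\theta'=z\,\xi_\theta^\top H\xi_\theta$. If $L<\infty$ and $y(0)$ is fixed according to the boundary condition, then $\theta(L)$ increases strictly with $z$. The eigenvalues are simple, and they are the points $z$ at which $\theta(L)$ takes a prescribed value modulo $\pi$.

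For $L<\infty$, the monodromy matrix $W(z)=(w_{ij}(z))$ is the transpose of the value at $L$ of the matrix solution of \eqref{cs} which equals $I$ at $0$. Its entries have a common order $\rho$. The quotient of two entries is, up to sign, a product of at most two Herglotz functions \cite[Theorem~4.18]{Rem}. The zeros of $w_{22}$ form the spectrum of a realisation, and $w_{22}$ is the principal value product over them \cite[V.Theorem~11]{Lev}. For that realisation we therefore have
\begin{equation}\label{prod}
\frac12\sum_n\log\Big(1+\frac{r^2}{\lambda_n^2}\Big)=\log|w_{22}(ir)|=\log\|W(ir)\|+\mathrm O(\log r),
\end{equation}
and $\rho=\mathcal E((\lambda_n)_n)$.

\subsection{Hamburger Hamiltonians and Jacobi matrices}\label{S22}

A Hamburger Hamiltonian is given by \emph{lengths} $l_j>0$ and \emph{angles} $\phi_j$, $j\ge1$, with $\delta_j:=|\sin(\phi_{j+1}-\phi_j)|>0$. It equals $\xi_{\phi_j}\xi_{\phi_j}^\top$ on $[x_{j-1},x_j)$, where $x_j:=l_1+\dots+l_j$ and $L:=\lim x_j$. We have
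\begin{equation}\label{Dham}
D(I)=\sum_{j<k}l_j(I)\,l_k(I)\sin^2(\phi_j-\phi_k),\qquad l_j(I):=\big|I\cap[x_{j-1},x_j]\big|.
\end{equation}
Each Jacobi matrix $\Jac$ has an associated Hamburger Hamiltonian, and every self-adjoint extension of $\Jac$ is unitarily equivalent to a realisation of it \cite{Kac99}. Define numbers $K_{jk}$, $j\ge k\ge0$, by $K_{kk}=0$, $K_{k+1,k}=1/b_k$ and
\[
b_jK_{j+1,k}+a_jK_{jk}+b_{j-1}K_{j-1,k}=0,\qquad j>k.
\]
Then, see \cite[Remark~3.11]{Rei},
\begin{equation}\label{Djac}
D[m,n]:=\sum_{m\le k<j\le n}K_{jk}^2=D(x_m,x_{n+1}).
\end{equation}

\subsection{Matrix notation}

For a real symmetric $2\times2$ matrix $X$ we write $X[v]:=v^\top Xv$, and $X^\#:=JXJ^\top$ for its adjugate. Then $\det(X+Y)=\det X+\det Y+\tr(X^\#Y)$. The parallel sum of $X,Y\ge0$ is defined by
\[
(X:Y)[e]:=\min_v\big(X[v]+Y[e-v]\big).
\]
It is monotone in $X$ and $Y$, and equals $(X^{-1}+Y^{-1})^{-1}$ if both are invertible.

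For $s<t<u$ we set
\[
P(s,t):=\big(\Omega(s,t)^{-1}\big)^\#=\frac{\Omega(s,t)}{D(s,t)},\qquad
b(s,t,u):=\bigg(\frac{D(s,u)}{D(s,t)D(t,u)}\bigg)^{1/2},
\]
with $b:=\infty$ if the denominator vanishes. The matrix $P$ decreases when the interval grows. If $b=b(s,t,u)$ is finite, then
\begin{equation}\label{par}
\begin{aligned}
&b^2=\det\big(\Omega(s,t)^{-1}+\Omega(t,u)^{-1}\big),\\
&P(s,t)+P(t,u)=b^2\,\big(\Omega(s,t):\Omega(t,u)\big).
\end{aligned}
\end{equation}
The second identity is $Z^\#=(\det Z)Z^{-1}$ for $Z=\Omega(s,t)^{-1}+\Omega(t,u)^{-1}$.

\section{Universal two-sided bounds for eigenvalues}

We first treat general Hamiltonians and then translate the result to Jacobi parameters.

\subsection{Hamiltonian parameters}

\begin{theorem}\label{main}
Let $H$ be a Hamiltonian on $(0,L)$, $L\le\infty$, and set
\[
\Lambda_n:=\inf_{0\le t_0<\dots<t_{n+1}<L}\ \max_{1\le i\le n}b(t_{i-1},t_i,t_{i+1}).
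\]
Then, for every realisation and every $n\ge1$,
\[
\tfrac14\lambda_n\le\Lambda_n\le20\,\lambda_{n+2}.
\]
\end{theorem}

Before the proof we record an immediate consequence.

\begin{corollary}
The spectrum is discrete if and only if $\Lambda_n\to\infty$. In that case, for every $p>0$, the resolvents belong to the Schatten class of index $p$ if and only if $\sum_{\Lambda_n\ne0}\Lambda_n^{-p}<\infty$. In the limit circle case, $\rho=\mathcal E((\Lambda_n)_n)$.
\end{corollary}

\begin{remark}
The shift by two cannot be reduced. If $L<\infty$ and $H$ consists of two intervals of constant angle, then $\Lambda_1=\infty$, while generic boundary conditions produce two eigenvalues.
\end{remark}

The first inequality of the theorem is proved with tent-like test functions, as in the classical partition methods for Sturm--Liouville operators (see, e.g., \cite{FN}). For the second we compare the Pr\"ufer angles at $z=r$ and $z=-r$, a device also used in \cite{RS}. The next lemma describes an interval on which these angles separate by exactly $\pi$.

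\begin{lemma}\label{turn}
Let $r>0$ and let $y_\pm$ be real solutions of \eqref{cs} on $[\sigma,\sigma']$ for $z=\pm r$, with $y_+(\sigma)=y_-(\sigma)\neq0$. Assume that their Pr\"ufer angles satisfy $\theta_+(\sigma)=\theta_-(\sigma)$ and $\theta_+(\sigma')-\theta_-(\sigma')=\pi$. Let $e,e'$ be nonzero real multiples of $y_+(\sigma),y_+(\sigma')$. Then there are $\sigma<s<s'<\sigma'$ with $D(s,s')>0$ and
\[
P(s,s')[e]\le24r^2\,\Omega(\sigma,s)[e],\qquad P(s,s')[e']\le24r^2\,\Omega(s',\sigma')[e'].
\]
\end{lemma}

\begin{proof}
The angle $\theta_+$ is nondecreasing and $\theta_-$ is nonincreasing. If one of them were constant, then $He=0$ a.e., and both would be constant. Hence $0<\theta_+(\sigma')-\theta_+(\sigma)<\pi$, so $e,e'$ are linearly independent. Put
\[
\omega:=y_+^\top Jy_-=|y_+||y_-|\sin(\theta_+-\theta_-)\ge0,\qquad S:=-(y_+y_-^\top+y_-y_+^\top)^\#.
\]
Using $y_+y_-^\top-y_-y_+^\top=\omega J$ we find
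\begin{equation}\label{Sode}
S'=2r\omega H,\qquad\det S=-\omega^2.
\end{equation}
Moreover, $S(\sigma)$ is a negative multiple of $(ee^\top)^\#$ and $S(\sigma')$ is a positive multiple of $(e'e'^\top)^\#$.

For $M\in\mathrm{SL}(2,\mathbb R)$, both \eqref{Sode} and the assertion are invariant under the substitution $H\mapsto M^\top HM$, $S\mapsto M^\top SM$, $e\mapsto M^{-1}e$, $e'\mapsto M^{-1}e'$. (The normalisation $\tr H=1$ is not used in this proof.) We may also rescale $e$ and $e'$, and multiply $S$ and $\omega$ by a common positive constant. So we may assume that
\[
e=\binom01,\quad e'=\binom10,\quad S(\sigma)=\diag(-1,0),\quad S(\sigma')=\diag(0,1).
\]
Write
\[
S=\begin{pmatrix}-u&q\\q&v\end{pmatrix}.
\]
Then $u$ decreases from $1$ to $0$ and $v$ increases from $0$ to $1$. From $S(\sigma)\le S\le S(\sigma')$ we get $q^2\le(1-u)v$ and $q^2\le u(1-v)$. Therefore
\begin{equation}\label{om}
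\omega^2=uv+q^2\le\min\{u,v\}.
\end{equation}
Let $\omega_*=\omega(m)>0$ be the maximum of $\omega$, and put $\varepsilon:=1/6$. By \eqref{om} we have $u(m),v(m)\ge\omega_*^2$. Hence we can choose $\sigma<s<m<s'<\sigma'$ with
\[
v(s)=u(s')=\varepsilon^2\omega_*^2.
\]
Integrating $v'\le2r\sqrt v\,H[e]$ and $-u'\le2r\sqrt u\,H[e']$ gives
\begin{equation}\label{mass}
\Omega(\sigma,s)[e]\ge\frac{\omega_*}{6r},\qquad\Omega(s',\sigma')[e']\ge\frac{\omega_*}{6r}.
\end{equation}

Next we bound $Y:=S(s')-S(s)$ from below. By \eqref{om}, $|q(s)|,|q(s')|\le\varepsilon\omega_*$, so $|Y_{12}|\le2\varepsilon\omega_*$. Since $S(m)-S(s)\ge0$,
\[
|q(m)|\le\varepsilon\omega_*+\sqrt{(u(s)-u(m))v(m)}.
\]
Thus $\omega_*=\sqrt{u(m)v(m)+q(m)^2}\le\varepsilon\omega_*+\sqrt{u(s)v(m)}$. We also have $Y_{11}\ge(1-\varepsilon^2)u(s)$ and $Y_{22}\ge(1-\varepsilon^2)v(m)$. Together,
\[
\det Y\ge\big((1-\varepsilon^2)^2(1-\varepsilon)^2-4\varepsilon^2\big)\omega_*^2\ge\tfrac12\omega_*^2.
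\]
As $0\le Y\le I$, it follows that $Y\ge\frac12\omega_*^2I$. On the other hand, \eqref{Sode} gives $Y\le2r\omega_*\Omega(s,s')$. Hence $\Omega(s,s')$ is invertible and $P(s,s')\le(4r/\omega_*)I$. Comparing with \eqref{mass} finishes the proof.
\end{proof}

We also need a way to cut an interval into two parts of comparable weight.

\begin{lemma}\label{cut}
For $s<u$ and $e\in\mathbb R^2$ there is $t\in(s,u)$ with
\[
\big(\Omega(s,t):\Omega(t,u)\big)[e]\ge\tfrac1{16}\Omega(s,u)[e].
\]
\end{lemma}

\begin{proof}
If $\Omega(s,u)$ is singular, then $H$ is constant on $(s,u)$ and the midpoint gives the factor $\frac14$. Otherwise, after a linear change of variables and rescaling $e$, we may assume $\Omega(s,u)=I$ and $e=(1,0)^\top$. With $X(t):=\Omega(s,t)$, the left-hand side is
\[
(X-X^2)[e]=X_{11}(1-X_{11})-X_{12}^2.
\]
Choose $t_1<t_2$ with $X_{11}(t_1)=\frac14$ and $X_{11}(t_2)=\frac34$. Since $X(t_1)\ge0$ and $I-X(t_2)\ge0$,
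\[
X_{12}(t_1)^2+X_{12}(t_2)^2\le\tfrac14X_{22}(t_1)+\tfrac14\big(1-X_{22}(t_2)\big)\le\tfrac14.
\]
At one of these two points the left-hand side is thus at least $\frac3{16}-\frac18$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{First inequality.} Let $t_0<\dots<t_{n+1}$ be such that all numbers $B_i:=b(t_{i-1},t_i,t_{i+1})$ are finite. For $1\le i\le n+1$ write $\Omega_i:=\Omega(t_{i-1},t_i)$ and $P_i:=P(t_{i-1},t_i)$. Choose $m_i\in(t_{i-1},t_i)$ such that
\[
R_i:=\Omega(m_i,t_i)\quad\text{satisfies}\quad\tr(\Omega_i^{-1}R_i)=\tfrac12.
\]
Then $R_i\le\frac12\Omega_i$, so $C_i:=\Omega(t_{i-1},m_i)\ge\frac12\Omega_i$.

Given $v_1,\dots,v_n\in\mathbb R^2$, put $v_0=v_{n+1}=0$. Let $f:=C_i^{-1}J^\top(v_i-v_{i-1})$ on $(t_{i-1},m_i)$, $1\le i\le n+1$, and $f:=0$ elsewhere. The function $y(t):=\int_0^tJHf$ equals $v_i$ on $[m_i,t_i]$ and vanishes outside $(t_0,t_{n+1})$. So it satisfies all boundary conditions, and
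\[
\|y\|^2\ge\sum_{i=1}^nR_i[v_i],\qquad
\|f\|^2\le2\sum_{i=1}^{n+1}P_i[v_i-v_{i-1}]\le4\sum_{i=1}^n(P_i+P_{i+1})[v_i].
\]
By \eqref{par},
\[
\tr\big((P_i+P_{i+1})^{-1}R_i\big)=B_i^{-2}\tr\big((\Omega_i^{-1}+\Omega_{i+1}^{-1})R_i\big)\ge\tfrac12B_i^{-2}.
\]
The larger eigenvalue of this product is at least half its trace. Hence there is $u_i\ne0$ with $0<(P_i+P_{i+1})[u_i]\le4B_i^2R_i[u_i]$. Restricting to $v_i\in\mathbb Ru_i$ and complexifying, we obtain an $n$-dimensional space on which $\|Ay\|\le4(\max_iB_i)\|y\|$. The spectral theorem gives $\lambda_n\le4\max_iB_i$.

\emph{Second inequality.} Let $r>\lambda_{n+2}$. Then the spectrum has at least $n+2$ points in $(-r,r)$. If $L=\infty$, vague convergence shows that the same is true for a truncated problem, and truncation does not decrease $\Lambda_n$. So assume $L<\infty$.

Let $y_\pm$ be the solutions for $z=\pm r$ with a common real initial value satisfying the boundary condition at $0$. The function $\theta_+-\theta_-$ is nondecreasing, vanishes at $0$, and is at least $(n+1)\pi$ at $L$. Choose $0=\sigma_0<\dots<\sigma_{n+1}\le L$ at which it takes the values $0,\pi,\dots,(n+1)\pi$, and put $e_i:=y_+(\sigma_i)$. After multiplying $y_-$ by a real constant, Lemma~\ref{turn} applies on each $[\sigma_{i-1},\sigma_i]$. It yields points $\sigma_{i-1}<s_i<s_i'<\sigma_i$.

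For $1\le i\le n$ let $t_i\in(s_i',s_{i+1})$ be given by Lemma~\ref{cut} for the vector $e_i$, and set $t_0:=s_1$, $t_{n+1}:=s_{n+1}'$. We use $\Omega_i,P_i,B_i$ as above and put $\mu_i:=\Omega(s_i',s_{i+1})[e_i]$. Since $[t_{i-1},t_i]\supseteq[s_i,s_i']$, each $\Omega_i$ is invertible, and Lemma~\ref{turn} gives
\[
0<(P_i+P_{i+1})[e_i]\le24r^2\big(\Omega(s_i',\sigma_i)[e_i]+\Omega(\sigma_i,s_{i+1})[e_i]\big)=24r^2\mu_i.
\]
By the choice of $t_i$ and monotonicity, $(\Omega_i:\Omega_{i+1})[e_i]\ge\mu_i/16$. Now \eqref{par} shows that $B_i^2\le384r^2$ for all $i$. Hence $\Lambda_n\le20r$.
\end{proof}

\subsection{Jacobi parameters}

For a Jacobi matrix the infimum can be taken over integers. With $D[m,n]$ from \eqref{Djac}, put
\[
b[l,m,n]:=\bigg(\frac{D[l,n]}{D[l,m]D[m,n]}\bigg)^{1/2},\qquad l<m<n.
\]
The simplest instance is $b[n-1,n,n+1]=(b_{n-1}^2+a_n^2+b_n^2)^{1/2}$.

\begin{theorem}\label{jac}
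Let $\Jac$ be any Jacobi matrix and set
\[
\Lambda_k^\Jac:=\inf_{0\le n_0<\dots<n_{k+1}}\ \max_{1\le i\le k}b[n_{i-1},n_i,n_{i+1}].
\]
Then $\frac1{16}\lambda_k\le\Lambda_k^\Jac\le20\lambda_{k+2}$ for every self-adjoint extension and all $k\ge1$. In the limit circle case, the order of the Nevanlinna matrix equals $\mathcal E((\Lambda_k^\Jac)_k)$.
\end{theorem}

\begin{proof}
It suffices to show $\Lambda_k^\Jac\le\Lambda_k\le4\Lambda_k^\Jac$. Write $\Omega[m,n]:=\Omega(x_m,x_{n+1})$.

Given points $t_i$ for which all $b(t_{i-1},t_i,t_{i+1})$ are finite, define $n_i$ by $t_i\in[x_{n_i},x_{n_i+1})$. Then $n_{i-1}<n_i$ because $D(t_{i-1},t_i)>0$, and $\Omega(t_{i-1},t_i)\le\Omega[n_{i-1},n_i]$. By \eqref{par},
\[
b(t_{i-1},t_i,t_{i+1})^2\ge\frac{\det\big(\Omega[n_{i-1},n_i]+\Omega[n_i,n_{i+1}]\big)}{D[n_{i-1},n_i]D[n_i,n_{i+1}]}\ge b[n_{i-1},n_i,n_{i+1}]^2.
\]
Conversely, given the $n_i$, let $t_i$ be the midpoint of $[x_{n_i},x_{n_i+1}]$. Then $D(t_{i-1},t_i)\ge\frac14D[n_{i-1},n_i]$ and $D(t_{i-1},t_{i+1})\le D[n_{i-1},n_{i+1}]$. Hence $b(t_{i-1},t_i,t_{i+1})\le4b[n_{i-1},n_i,n_{i+1}]$.
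\end{proof}

\section{A dyadic formula for the growth of the monodromy matrix}

In this section $L<\infty$. The growth of $W$ can then be found without optimising over partitions. Let $\mathcal T$ be the family of intervals
\[
T_{k,j}:=\big[j2^{-k}L,\,(j+3)2^{-k}L\big],\qquad k\ge2,\quad0\le j\le2^k-3,
\]
and set
\[
b_T:=D(T)^{-1/2},\qquad N_H(r):=\#\{T\in\mathcal T:b_T\le r\}.
\]
The number $N_H(r)$ is finite because $D(T)\le|T|^2/4$. For Hamburger Hamiltonians, $b_T$ is given by \eqref{Dham}.

\begin{theorem}\label{dy}
For every limit circle Hamiltonian and every $r>0$,
\[
\tfrac1{36}N_H(r)\le\log\|W(ir)\|\le\max_{|z|=r}\log\|W(z)\|\le33N_H(r)+44+\log(4+rL).
\]
\end{theorem}

\begin{corollary}\label{dycor}
Let $H$ be in the limit circle case and let $0<p\le1$.
\begin{enumerate}
\item[\rm(i)] $\rho=\mathcal E((b_T)_{T\in\mathcal T})$.
\item[\rm(ii)] $\log\|W(z)\|=\mathrm O(|z|^p)$ if and only if $N_H(r)=\mathrm O(r^p)$.
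\item[\rm(iii)] The resolvents belong to the Schatten class of index $p$ if and only if
\[
\sum_{T\in\mathcal T}\Big(\det\int_TH\Big)^{p/2}<\infty.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Items (i) and (ii) follow directly from the theorem. By \eqref{prod} and the theorem, $\sum\lambda_n^{-p}<\infty$ is equivalent to $\int_1^\infty N_H(r)r^{-p-1}\dd r<\infty$, which is the condition in (iii). It does not matter which realisation is used, since their resolvents differ by operators of finite rank.
\end{proof}

The lower bound in Theorem~\ref{dy} rests on the following interval function.

\begin{lemma}\label{clem}
Fix $r>0$. There is a function $I\mapsto c(I)\ge1$ on the subintervals of $[0,L]$ such that $c([0,L])\le\|W(ir)\|^2$ and
\begin{enumerate}
\item[\rm(i)] $c(I)\ge1+2r^2D(I)$;
\item[\rm(ii)] $c(I)\ge\prod_jc(I_j)$ for non-overlapping intervals $I_j\subseteq I$;
\item[\rm(iii)] $c(I)-1\ge\sqrt2\,(c(I')-1)$ if $I'$ is the left or right half of $I$.
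\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y'=irJHY$ with $Y(s)=I$. The matrix $Q:=YJY^*$ is skew-Hermitian, so $Q=cJ-iS^\#$ with $c$ real and $S$ real symmetric. Set $c([s,t]):=c(t)$. Clearly $c\le\|Y\|^2$. From $Q'=ir(JHQ+QHJ)$ and $\det Q=1$ we obtain
\[
S'=2rcH,\qquad c'=r\tr(S^\#H),\qquad c^2=1+\det S,
\]
with $S(s)=0$ and $c(s)=1$. Put $k(u,v):=\tr(H(u)^\#H(v))$, which is symmetric and nonnegative. Then
\[
c(t)=1+2r^2\iint_{s<u<v<t}k(u,v)c(u)\dd u\dd v,
\]
and iteration gives
\[
c([s,t])=1+\sum_{n\ge1}(2r^2)^n\int_{s<u_1<v_1<\dots<u_n<v_n<t}\ \prod_{i=1}^nk(u_i,v_i)\dd u\dd v.
\]
The first integral equals $\frac12\tr(\Omega^\#\Omega)=D(s,t)$, which proves (i). For (ii), keep only the configurations in which each pair $(u_i,v_i)$ lies in one of the intervals $I_j$.

For (iii), note that $\tr S(t)\le2r(t-s)c(t)$, since $c$ is nondecreasing. As $\tr H=1$, the number $\tr(S^\#H)$ is at least the smaller eigenvalue of $S$. Hence
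\[
c'\ge r\,\frac{\det S}{\tr S}\ge\frac{c^2-1}{2(t-s)c}\ge\frac{c-1}{2(t-s)}.
\]
So $(c(t)-1)/\sqrt{t-s}$ is nondecreasing, which proves (iii) for the left half. The series is invariant under reversing the direction of the interval, and this gives (iii) for the right half.
\end{proof}

\begin{remark}
Items (i) and (ii) give, for a Hamburger Hamiltonian and all $r>0$,
\[
\|W(ir)\|^{2s}\ge\prod_{j\ge0}\Big(1+2r^2\big(b_j^{(s)}\big)^{-2}\Big),
\]
which contains \eqref{old}. It also shows that $\log\|W(ir)\|/\log r\to\infty$. So for Hamburger Hamiltonians the additive terms in Theorem~\ref{dy} and \eqref{prod} are negligible, and $\log|w_{22}(ir)|\asymp N_H(r)$ for large $r$, with universal constants.
\end{remark}

In the next proof we use that tripled dyadic intervals split into nested families, a standard device (cf.\ \cite{LN}). The upper bound follows the idea of \cite{Rom,PW} of changing the norm from one interval to the next.

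\begin{proof}[Proof of Theorem~\ref{dy}]
Call $T\in\mathcal T$ \emph{heavy} if $r^2D(T)\ge1$, so that there are $N_H(r)$ heavy intervals.

\emph{Lower bound.} The halves of $T_{k,j}$ are $T_{k+1,2j}$ and $T_{k+1,2j+3}$. This makes $\mathcal T$ a forest of binary trees. Its roots are the intervals $T_{k,1}=2^{-k}L[1,4]$, $k\ge2$, and their mirror images $T_{k,2^k-4}$. Sorted by side and by the parity of $k$, the roots form four families of non-overlapping intervals. Ancestors of heavy intervals are heavy.

For heavy $T$, let $n(T)$ be the number of heavy intervals among $T$ and its descendants. We claim that
\[
c(T)\ge(5/4)^{n(T)+1},
\]
and use induction on $n(T)$ and Lemma~\ref{clem}. If neither half is heavy, then $n(T)=1$ and $c(T)\ge3$. If exactly one half $T'$ is heavy, then $c(T')\ge3$, and (iii) gives $c(T)\ge\frac54c(T')$. If both halves are heavy, the claim follows from (ii).

Applying (ii) to each of the four families of roots yields
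\[
(5/4)^{N_H(r)}\le c([0,L])^4\le\|W(ir)\|^8.
\]
Since $8/\log(5/4)<36$, the lower bound follows.

\emph{Upper bound.} Let $|z|=r$. As $\|W(z)\|\le e^{rL}$, we may assume $rL\ge1$. Call a dyadic interval $2^{-k}L[j,j+1]$, $k\ge2$, \emph{marked} if it lies in a heavy $T_{k,j'}$ with the same $k$. At most $3N_H(r)$ intervals are marked. Start with the four quarters of $[0,L]$ and bisect marked intervals until none is left. This gives consecutive intervals $Q_1,\dots,Q_M$ with $M\le4+3N_H(r)$. Put $\ell_i:=r|Q_i|$. We claim that
\begin{equation}\label{whit}
\ell_i\ge\tfrac14,\qquad r^2D(Q_i\cup Q_{i+1})<1,\qquad\tfrac14\le\ell_{i+1}/\ell_i\le4.
\end{equation}
Each $Q_i$ is either a quarter of $[0,L]$ or lies in a heavy interval of length $6|Q_i|$. Heavy intervals have length at least $2/r$, so the first inequality holds.

Now let $Q,Q'$ be neighbours in the partition with $|Q|\le|Q'|$, and let $Q''\supseteq Q$ be the dyadic interval of length $|Q'|$ adjacent to $Q'$. The union $Q'\cup Q''$ lies in a member of $\mathcal T$ of length $3|Q'|$, and this member is not heavy because $Q'$ is unmarked. This proves the second inequality. If $|Q'|\ge8|Q|$, the heavy interval of length $6|Q|$ containing $Q$ would lie in $Q'\cup Q''$, which is impossible. This proves the third.

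Set $G_i:=r\Omega(Q_i)+\ell_i^{-1}I$. By \eqref{whit},
\begin{align*}
&\det G_i=r^2D(Q_i)+1+\ell_i^{-2}\in[1,18],\\
&\tr(G_i^\#G_{i+1})\le r^2D(Q_i\cup Q_{i+1})+\frac{\ell_i}{\ell_{i+1}}+\frac{\ell_{i+1}}{\ell_i}+\frac2{\ell_i\ell_{i+1}}<38.
\end{align*}
Hence $G_{i+1}\le38G_i$. If $y$ solves \eqref{cs}, then $\eta:=G_i^{1/2}y$ satisfies
\[
\eta'=z\sqrt{\det G_i}\;JG_i^{-1/2}HG_i^{-1/2}\eta.
\]
By Gronwall's inequality, $|\eta|$ grows across $Q_i$ at most by the factor
\[
\exp\big(\sqrt{18}\,\tr(G_i^{-1}r\Omega(Q_i))\big)\le e^9.
\]
Passing from $G_i$ to $G_{i+1}$ costs at most $\sqrt{38}<e^2$. Finally, $\|G_1\|\le4+rL$ and $\|G_M^{-1}\|\le rL$. Altogether $\|W(z)\|\le e^{11M}(4+rL)$.
\end{proof}

\section{Sharp upper bounds in terms of convergence exponents}

Let $H$ be a limit circle Hamburger Hamiltonian. We measure the decay of its parameters by
\begin{align*}
\alpha_0&:=\sup\{\alpha\ge1:(l_j)\in\ell^{1/\alpha}\},\qquad
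\beta_0:=\sup\{\beta>0:(\delta_j)\in\ell^{1/\beta}\},\\
\tau_0&:=\sup\{\tau\ge1:L-x_N\lesssim N^{1-\tau}\},
\end{align*}
with $\sup\emptyset:=0$. H\"older's inequality on dyadic blocks of indices shows that $1\le\tau_0\le\alpha_0$. By \cite[Theorem~4.7]{BS} (see also \cite[Proposition~2.3]{PRW}), one always has $\rho\le1/\alpha_0$. Reiffenstein \cite[Open Question~4.12]{Rei} asked whether always
\begin{equation}\label{quest}
\rho\le\begin{cases}\dfrac1{\alpha_0+\beta_0}&\text{if }\alpha_0+\beta_0\ge2,\\[2ex]
\dfrac{1-\beta_0}{\alpha_0-\beta_0}&\text{if }\alpha_0+\beta_0<2.\end{cases}
\end{equation}
A bound of this form goes back to \cite{PRW}, where the lengths are estimated pointwise by a power. For $\beta_0>1$, \eqref{quest} is contained in \cite[Corollary~4.5]{Rei}, so we consider $\beta_0\le1$.

For $1\le\tau\le\alpha<\infty$ and $0\le\beta\le1$, let $\vartheta:=(\tau-1)/(1-\beta)\in[0,\infty]$, with $0/0:=0$, and
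\[
\Theta(\alpha,\beta,\tau):=\begin{cases}
\alpha&\text{if }\vartheta\le\alpha-1,\\
1+\vartheta&\text{if }\alpha-1<\vartheta<1,\\
\alpha+1-(\alpha-1)/\vartheta&\text{if }\vartheta>\alpha-1\text{ and }\vartheta\ge1.
\end{cases}
\]

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[\rm(i)] If $\alpha_0<\infty$ and $\beta_0\le1$, then $\rho\le1/\Theta(\alpha_0,\beta_0,\tau_0)$.
\item[\rm(ii)] For all $1<\alpha<\infty$, $0\le\beta\le1$ and $1\le\tau\le\alpha$ there is a limit circle Hamburger Hamiltonian with $(\alpha_0,\beta_0,\tau_0)=(\alpha,\beta,\tau)$ and $\rho=1/\Theta(\alpha,\beta,\tau)$.
\end{enumerate}
\end{theorem}

The two extreme values of $\tau_0$ settle the question.

\begin{corollary}
Let $1<\alpha_0<\infty$ and $0<\beta_0\le1$. For every such pair there is a Hamiltonian with $\rho=1/\alpha_0$, so \eqref{quest} is false in general. If $\tau_0=\alpha_0$, then \eqref{quest} holds and is best possible.
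\end{corollary}

\begin{proof}
We have $\Theta(\alpha,\beta,1)=\alpha$, and $1/\Theta(\alpha_0,\beta_0,\alpha_0)$ is the right-hand side of \eqref{quest}. The latter is less than $1/\alpha_0$.
\end{proof}

The condition $\tau_0=\alpha_0$ is the tail hypothesis of \cite[Corollary~4.10]{Rei}. The bound obtained there is $(\alpha_0-\beta_0)/(\alpha_0^2-\beta_0)$, which is strictly larger than \eqref{quest} for $0<\beta_0<1$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Consider the convex, piecewise linear function
\[
g(u):=\max\{\alpha,1+(\tau-1)u\}+\max\{0,1-(1-\beta)u\},\qquad u\ge1.
\]
Its break points are $(\alpha-1)/(\tau-1)$ and $1/(1-\beta)$. Comparing the values there shows that $\Theta=\min g$, unless $(\beta,\tau)=(1,1)$. In particular, $\Theta$ is continuous on the set $\tau>1$.

\emph{Upper bound.} If $\tau_0=1$, the claim is the bound $\rho\le1/\alpha_0$ quoted above. Otherwise choose $1<\tau<\tau_0$ and $\tau\le\alpha<\alpha_0$, and choose $0<\beta<\beta_0$, or $\beta=0$ if $\beta_0=0$. By continuity it suffices to prove $\rho\le1/\Theta$ for these parameters. Using H\"older's inequality for the last estimate, we have
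\begin{equation}\label{three}
L-x_N\lesssim N^{1-\tau},\qquad\sum_jl_j^{1/\alpha}<\infty,\qquad\sum_{N<j<2N}\delta_j\lesssim N^{1-\beta}.
\end{equation}
Let $r$ be large, and consider $\kappa$ non-overlapping intervals $I$ with $D(I)\ge r^{-2}$. Each has length at least $2/r$ and contains a node $x_j$ in its interior. By \eqref{three} there is a power of two $N_0$ with $\log N_0\lesssim\log r$ and $L-x_{N_0}<2/r$. So all but $\mathrm O(\log r)$ of the intervals lie in one of the $\mathrm O(\log r)$ blocks $[x_N,x_{2N}]$, $N=2^k<N_0$.

Suppose that such a block contains $K\ge2$ of them. Then $K\le N$, and we write $N=K^u$ with $u\ge1$. Put
\[
a(I):=\sum_{j:\,l_j(I)>0}l_j^{1/\alpha},\qquad V(I):=\sum_{j:\,x_j\in\operatorname{int}I}\delta_j.
\]
Each $[x_{j-1},x_j]$ overlaps at most two of the intervals. By \eqref{three}, the sums of $|I|$, $a(I)$ and $V(I)$ over the $K$ intervals are therefore $\lesssim N^{1-\tau}$, $\lesssim1$ and $\lesssim N^{1-\beta}$, respectively. For at least one $I$, each of the three quantities is at most four times its mean. Now $|I|\le a(I)^\alpha$. Also $\sqrt{D(I)}\le|I|\min\{1,V(I)\}$, by \eqref{Dham} and the subadditivity of $|\sin|$. Hence
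\[
\frac1r\lesssim\min\Big\{K^{-\alpha},\frac{N^{1-\tau}}K\Big\}\min\Big\{1,\frac{N^{1-\beta}}K\Big\}=K^{-g(u)}\le K^{-\Theta}.
\]
It follows that $\kappa\lesssim r^{1/\Theta}\log r$.

Since $b(s,t,u)^2\ge1/D(s,t)$, the inequality $\Lambda_n<r$ provides $n$ intervals of the kind just counted. Thus $\mathcal E((\Lambda_n)_n)\le1/\Theta$, and Theorem~\ref{main} gives $\rho\le1/\Theta$.

\emph{Sharpness for $(\beta,\tau)\ne(1,1)$.} Let $(u_k)$ be a sequence of rationals in $[1,\infty)$ in which each of them occurs infinitely often. Choose integers $K_k\ge2$ such that $m_k:=K_k^{u_k-1}$ is an integer and $K_{k+1}\ge2N_k$, where $N_k:=K_km_k$. Divide $\mathbb N$ into consecutive blocks of $N_k$ indices, so that the indices in the $k$-th block are at most $2N_k$. Divide the $k$-th block into $K_k$ groups of $m_k$ consecutive indices, and put
\[
h_k:=K_k^{-\max\{\alpha,\,1+(\tau-1)u_k\}},\qquad d_k:=\min\{N_k^{-\beta},\,1/m_k\}.
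\]
For $j$ in the $k$-th block set $\phi_{j+1}-\phi_j:=d_k$. Set $l_j:=h_k$ if $j$ is the first index of its group, and $l_j:=2^{-j}$ otherwise.

We have $h_k\le K_k^{-\alpha}$, $K_kh_k\le N_k^{1-\tau}$ and $d_k\le N_k^{-\beta}$. Since $K_k$ and $N_k$ grow at least geometrically, this gives $L<\infty$, $\alpha_0\ge\alpha$, $\beta_0\ge\beta$ and $\tau_0\ge\tau$. In the blocks with $u_k=1$ we have $h_k=N_k^{-\alpha}$ and $d_k=N_k^{-\beta}$, so $\alpha_0=\alpha$ and $\beta_0=\beta$. The last $\lfloor K_k/2\rfloor$ groups of the $k$-th block show that
\[
L-x_{\lfloor N_k/2\rfloor}\gtrsim K_kh_k=N_k^{-\max\{(\alpha-1)/u_k,\;\tau-1\}}.
\]
As $u_k$ is unbounded, $\tau_0=\tau$.

Two consecutive groups of the $k$-th block form an interval $I$ with
\[
D(I)\ge h_k^2\sin^2(m_kd_k)\ge\tfrac14(h_km_kd_k)^2=\tfrac14K_k^{-2g(u_k)}.
\]
By Lemma~\ref{clem}, $\|W(ir)\|^2\ge3^{\lfloor K_k/2\rfloor}$ for $r=2K_k^{g(u_k)}$. Hence $\rho\ge1/g(u)$ for every rational $u\ge1$, that is, $\rho\ge1/\Theta$. Equality follows from (i).

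\emph{Sharpness for $(\beta,\tau)=(1,1)$.} Use the same construction with $u_k:=k$, $h_k:=K_k^{-\alpha}$ and $d_k:=1/m_k$. As before, $\alpha_0=\alpha$ and $\tau_0=1$. The series $\sum_kK_km_k^{1-1/\beta'}$ converges for $0<\beta'<1$ and diverges for $\beta'=1$, so $\beta_0=1$. Since $m_kd_k=1$, the argument above gives $\rho=1/\alpha$.
\end{proof}

\begin{remark}
It was known that \eqref{old} can be strict for $s=2$, see \cite{Rei2}. The last example shows that it can lose all information for every $s$ at once. There $m_k\to\infty$, so for fixed $s$ and large $j$ all but at most one of $l_{j+1},\dots,l_{j+s}$ are less than $2^{-j}$. Hence $D(x_j,x_{j+s})\lesssim2^{-j}$ and $\mathcal E((b_j^{(s)})_j)=0$, whereas $\rho=1/\alpha$ can be any number in $(0,1)$. Intervals of all scales, as in Corollary~\ref{dycor}, are thus needed.
\end{remark}

\begin{thebibliography}{PRW17}
\small
\bibitem[BS14]{BS} C.~Berg and R.~Szwarc. On the order of indeterminate moment problems. \emph{Adv. Math.} 250 (2014), 105--143.
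\bibitem[FN20]{FN} R.~Fulsche and M.~Nursultanov. Spectral theory for Sturm--Liouville operators with measure potentials through Otelbaev's function. arXiv:2007.01624.
\bibitem[Kac86]{Kac86} I.\,S.~Kac. Integral estimates for the distribution of the spectrum of a string. \emph{Sibirsk. Mat. Zh.} 27 (1986), 62--74.
\bibitem[Kac99]{Kac99} I.\,S.~Kac. Inclusion of the Hamburger power moment problem in the spectral theory of canonical systems. \emph{Zap. Nauchn. Sem. POMI} 262 (1999), 147--171.
\bibitem[LRW24]{LRW} M.~Langer, J.~Reiffenstein and H.~Woracek. Eigenvalue distribution of canonical systems: trace class and sparse spectrum. arXiv:2412.20124.
\bibitem[LN19]{LN} A.\,K.~Lerner and F.~Nazarov. Intuitive dyadic calculus: the basics. \emph{Expo. Math.} 37 (2019), 225--265.
\bibitem[Lev80]{Lev} B.\,Ja.~Levin. \emph{Distribution of zeros of entire functions}. Revised edition, American Mathematical Society, 1980.
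\bibitem[PRW17]{PRW} R.~Pruckner, R.~Romanov and H.~Woracek. Bounds on order of indeterminate moment sequences. \emph{Constr. Approx.} 46 (2017), 199--225.
\bibitem[PW22]{PW} R.~Pruckner and H.~Woracek. A growth estimate for the monodromy matrix of a canonical system. \emph{J. Spectr. Theory} 12 (2022), 1623--1657.
\bibitem[Rei25a]{Rei2} J.~Reiffenstein. Growth estimates for Nevanlinna matrices of order larger than one half. arXiv:2501.11400.
\bibitem[Rei25b]{Rei} J.~Reiffenstein. Nevanlinna matrix estimates without regularity conditions. arXiv preprint, March 2025.
\bibitem[RW25]{ReiW} J.~Reiffenstein and H.~Woracek. Spectral properties of canonical systems: discreteness and distribution of eigenvalues. arXiv:2504.00182.
\bibitem[Rem18]{Rem} C.~Remling. \emph{Spectral theory of canonical systems}. De Gruyter, 2018.
\bibitem[RS19]{RS} C.~Remling and K.~Scarbrough. The essential spectrum of canonical systems. arXiv:1908.02266.
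\bibitem[Rom17]{Rom} R.~Romanov. Order problem for canonical systems and a conjecture of Valent. \emph{Trans. Amer. Math. Soc.} 369 (2017), 1061--1078.
\bibitem[RW20]{RomW} R.~Romanov and H.~Woracek. Canonical systems with discrete spectrum. \emph{J. Funct. Anal.} 278 (2020), 108318.
\end{thebibliography}

\end{document}
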